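\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\req}[1]{Eq.\,(\ref{#1})}
\newcommand{\e}{\epsilon}
\newcommand{\tg}{\tilde\gamma}
\newcommand{\R}{\mathbb{R}}

\title{Sharp Homogenization of Noisy Hamiltonian Dynamics\\ with General Kinetic Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a damped, randomly forced Hamiltonian system whose mass parameter $\e$ tends to zero. Birrell and Wehr found the limit when the kinetic energy is a function of a quadratic form in the momentum, with a uniform error of order $\e^{1/2-\delta}$ for every $\delta>0$. For nondegenerate noise we remove this structural condition, without assuming a fluctuation-dissipation relation. In both settings the drag may depend on the momentum and the kinetic energy may grow with any power $r\geq1$. We show that the uniform error is $O(\e^{1/2}\log^{1/r}(1/\e))$ in every $L^p$. This rate is exact for asymptotically homogeneous kinetic energies (with $r\geq 2$ if the noise degenerates): the normalized error converges to a random constant, given by a control problem along the limiting trajectory.
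\end{abstract}

\noindent{\bf Keywords:} small mass limit, noise-induced drift, Poisson equation, quasi-potential\\
{\bf MSC:} 60H10, 60F10, 82C31

\section{Introduction}
A particle of mass $\e$ in a viscous, fluctuating medium is commonly described by
\begin{align}\label{model}
dq_t=v_t\,dt,\qquad \e\,dv_t=-\gamma(q_t)v_t\,dt+\sigma(q_t)\,dW_t.
\end{align}
Its reduction to a first order equation as $\e\to0$ goes back to Smoluchowski and Kramers; see \cite{Nelson}. When $\gamma$ is not constant, the reduced equation contains a \emph{noise-induced drift} \cite{HMVW,HHV}.

Birrell and Wehr \cite{BW} extended this theory to kinetic energies $\tilde K(\e,t,z\cdot A(t,q)z)$, where $z$ is the scaled momentum, and to any drag matrix that does not depend on the momentum. Their main theorem states that
\begin{align}\label{BW_rate}
E\Big[\sup_{t\le T}|q^\e_t-q_t|^p\Big]=O(\e^\beta)\ \text{ for all }\beta<p/2,\qquad \sup_{t\le T}E[|q^\e_t-q_t|^p]=O(\e^{p/2}).
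\end{align}
This leaves two questions: what happens for other kinetic energies, and how large the uniform error really is.

On the first question, the same authors \cite{BW2} proved a homogenization theorem that is conditional on solving a cell problem, and applied it to a class of systems with a detailed balance property. They also proposed, heuristically, averaging over the stationary law of the momentum. Blassel \cite{Blassel} treats even kinetic energies $U(p)$ with Lipschitz gradient, for equilibrium systems with a warm start. He obtains the fixed-time rate for moments of order at most two, and weak convergence of paths when $U$ is quadratic.

On the second question, the loss in the exponent in \req{BW_rate} persists in the higher order theory \cite{BW3}. For quadratic kinetic energy and nondegenerate noise, Li, Xie, Yang and Zhang \cite{LXYZ} prove a fixed-time central limit theorem and point out that $(q^\e-q)/\sqrt\e$ is in general not tight in path space. For \req{model} with constant scalar coefficients the error is an Ornstein--Uhlenbeck process, whose maximum is known to have order $\sqrt{\e\log(1/\e)}$ \cite{GP}.

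This paper addresses both questions, away from equilibrium. To our knowledge, the exact asymptotics of the uniform error are new even for \req{model} with state-dependent coefficients.

\subsection{The Hamiltonian System}
Fix $T>0$ and write $x=(q,p)\in\R^n\times\R^n$ and $y=(t,q)\in[0,T]\times\R^n$. As in \cite{BW}, let
\[
H^\e(t,x)=K(\e,y,z)+V(y),\qquad z=(p-\psi(y))/\sqrt\e,
\]
and consider
\begin{align}\label{SDE}
dq^\e_t=\nabla_pH^\e\,dt,\qquad dp^\e_t=(-\gamma\nabla_pH^\e-\nabla_qH^\e+F)\,dt+\sigma\,dW_t.
\end{align}
Here $\gamma,F,\sigma$ are functions of $(t,x)$, and $W$ is a $k$-dimensional Wiener process on a filtered space satisfying the usual conditions. Put
\[
v=\nabla_zK,\qquad f=-\partial_t\psi-\nabla_qV+F,\qquad \Sigma=\sigma\sigma^T.
\]
A subscript $0$ on $\gamma,f,\sigma,\Sigma$ means evaluation at $p=\psi(y)$. With
$\tg_{ij}(y)=(\gamma_0)_{ij}+\partial_{q^j}\psi_i-\partial_{q^i}\psi_j$, \req{SDE} becomes
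\begin{align}\label{z_eq}
dq^\e_t=\frac{v}{\sqrt\e}\,dt,\qquad dz^\e_t=-\frac1\e(\tg+\gamma-\gamma_0)v\,dt+\frac{f-\nabla_qK}{\sqrt\e}\,dt+\frac{\sigma}{\sqrt\e}\,dW_t.
\end{align}
Derivatives of $K$ in $y$ are taken at fixed $z$. Omitted arguments are evaluated along the solution, and repeated indices are summed. We write $\|\cdot\|_p$ for the $L^p(P)$ norm and $\|\xi\|_p^*=\|\sup_{t\le T}|\xi_t|\,\|_p$. Estimates are asserted for all sufficiently small $\e$, with constants $c,C$ that do not depend on $\e$.

\subsection{Summary of the Main Results}\label{sec:summary}
The hypotheses are stated in full where they are first needed. Assumptions \ref{A1} and \ref{A2} concern growth and regularity; in particular $K\geq c|z|^r-C$ for some $r\ge1$. Assumption \ref{A3} offers two alternatives:
\begin{itemize}
\item[(E)] the noise is nondegenerate, and $K(t,q,z)$ need not have any symmetry or convexity;
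\item[(R)] $K=\tilde K(\e,t,z\cdot A(y)z)$, and the noise may degenerate.
\end{itemize}
Every system covered by the main theorem of \cite{BW} satisfies Assumptions \ref{A1}--\ref{A3}, in case (R) and with $r\geq2$ (Appendix \ref{app:compare}).

The limiting equation is
\begin{align}\label{limit}
dq_t=(\tg^{-1}f_0+S)(t,q_t)\,dt+(\tg^{-1}\sigma_0)(t,q_t)\,dW_t.
\end{align}
The drift $S$ is built from the following objects.
\begin{enumerate}
\item The frozen generator $L_y=\frac12(\Sigma_0)_{ij}\partial_{z_i}\partial_{z_j}-(\tg v)\cdot\nabla_z$.
\item $\Lambda^{ij}_l(y)=\partial_{q^l}(\tg^{-1})^{ij}-(\tg^{-1})^{ia}(\partial_{p_j}\gamma_{al})(y,\psi(y))$.
\item $g^i=\Lambda^{ij}_lz_jv^l-(\tg^{-1})^{ij}\partial_{q^j}K$.
\item In case (E), $S(y)=\int g(y,z)\,\mu_y(dz)$, where $\mu_y$ is the invariant law of $L_y$.
\item In case (R), $S^i=Q^{ijl}J_{jl}$, where
\[
Q^{ijl}=\Lambda^{ij}_aA^{al}-\tfrac12(\tg^{-1})^{ia}\partial_{q^a}A^{jl},\qquad J=\int_0^\infty e^{-s\tg A}\Sigma_0e^{-sA\tg^T}ds.
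\]
If $\partial_p\gamma=0$, this is the drift found in \cite{BW}.
\end{enumerate}

Set $\ell=\log(1/\e)$ and $\Delta_\e=\e^{1/2}\ell^{1/r}$. Theorem \ref{thm:conv} shows that, for every $p\geq1$,
\[
\sup_{t\le T}\|q^\e_t-q_t\|_p=O(\sqrt\e),\qquad \|q^\e-q\|_p^*=O(\Delta_\e).
\]

Suppose in addition that $K$ behaves at infinity like a function $K_\infty(y,z)$, homogeneous of degree $r$ in $z$ (Assumption \ref{A4}). With the convention $\nabla K_\infty(y,0)=0$, consider the control system
\begin{align}\label{control}
\dot w=-\tg(y)\nabla K_\infty(y,w)+\sigma_0(y)h,\qquad w(0)=0,\qquad \frac12\int_0^{s_1}|h|^2ds\le1.
\end{align}
Let $\rho(y)$ be the supremum of $|\tg^{-1}(y)w(s_1)|$ over all $s_1\geq0$ and all absolutely continuous solutions. Theorem \ref{thm:exact} states that
\begin{align}\label{exact}
\frac{\sup_{t\le T}|q^\e_t-q_t|}{\e^{1/2}\log^{1/r}(1/\e)}\longrightarrow\rho_*\equiv\sup_{t\le T}\rho(t,q_t)\qquad\text{in $L^p$ for every $p<\infty$.}
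\end{align}
The function $\rho$ is bounded and vanishes only where $\sigma_0$ does. Hence, under these hypotheses, the endpoint $\beta=p/2$ in \req{BW_rate} fails unless the noise vanishes along the limiting path. This applies to all the examples in \cite{BW}.

If neither (E) nor (R) holds, a closed limiting equation need not exist (Section \ref{sec:counter}). Theorem \ref{thm:degenerate} still gives convergence, though without a rate, when all stationary laws of $L_y$ produce the same Lipschitz drift. Theorem \ref{thm:local} proves \req{exact} in probability under hypotheses that are only local in $q$.

\subsection{Outline of the Proof}
\begin{itemize}
\item Section \ref{sec:K} bounds exponential moments of the kinetic energy. The logarithm comes from these bounds.
\item Section \ref{sec:limit} derives an equation for $q^\e+\sqrt\e\,\tg^{-1}z^\e$, a change of variables used in \cite{HMVW,BW,LXYZ}, and constructs a corrector for $g-S$. In case (E) we follow the Poisson equation method of Pardoux and Veretennikov \cite{PV}; see also \cite{RSX}. The frozen drift is unbounded, so we prove the required estimates with the weights $e^{aK}$.
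\item Section \ref{sec:conv} concludes by a Gronwall argument, as in \cite{BW}.
\item Section \ref{sec:exact} proves \req{exact}. On short windows, $z^\e/\ell^{1/r}$ is a small noise diffusion in the sense of Freidlin and Wentzell \cite{FW}; a related rescaling appears in \cite{BBLZ}. By a functional form of L\'evy's modulus of continuity \cite{Mueller}, the noise on these windows approximates exactly the controls of cost at most one. Degenerate noise, and the singularity of \req{control} at the origin when $r<2$, are handled in Appendix \ref{app:control}.
\item Section \ref{sec:local} localizes the results, following \cite{HHV,BW}.
\end{itemize}

\section{Examples}
Assumption \ref{A2} is in force throughout this section.

\subsection{Quadratic Kinetic Energy}
In case (R), let $K_\infty=\frac12z\cdot Az$. This includes the electromagnetic, Riemannian and nuclear models of \cite{BW}. The system (\ref{control}) is linear, and the Cauchy--Schwarz inequality gives
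\[
\rho^2=2\lambda_{\max}\big(\tg^{-1}J(\tg^{-1})^T\big).
\]
For \req{model} with $n=k=1$, the uniform error divided by $\sqrt{\e\log(1/\e)}$ therefore tends to $\max_{t\le T}|\sigma(q_t)|\gamma(q_t)^{-3/2}$. If $\gamma$ also depends on $p=\e\dot q$, then $S=-\sigma^2(\partial_q\gamma+\gamma\partial_p\gamma)/(2\gamma^3)$, evaluated at $p=0$.

\subsection{General Kinetic Energy with a Local Temperature}
In case (E), suppose $\Sigma_0=2\theta(y)\gamma_0$. Then $e^{-K/\theta}L_y\phi=\theta\nabla_z\cdot(e^{-K/\theta}\tg^T\nabla_z\phi)$, so $\mu_y\propto e^{-K/\theta}dz$. Integration by parts gives
\[
S^i=\theta\Lambda^{ij}_j-(\tg^{-1})^{ij}\int\partial_{q^j}K\,d\mu_y.
\]
Under Assumption \ref{A4}, solutions of \req{control} obey $\frac d{ds}K_\infty(w)\le\frac\theta2|h|^2$. Equality holds for $h=\sigma_0^T\nabla K_\infty(w)/\theta$, that is, for $\dot w=\tg^T\nabla K_\infty(w)$. Running this flow backward from a point $\zeta$ and using Lemma \ref{lem:control}(a), we get
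\[
\rho(y)=\max\{|\tg^{-1}\zeta|:K_\infty(y,\zeta)\le\theta(y)\}.
\]
The relativistic form $K=\sqrt{1+|z|^2}$, which the growth conditions of \cite{BW} exclude, has $r=1$. Its error is of order $\sqrt\e\log(1/\e)$, and $\rho$ is $\theta$ times the operator norm of $\tg^{-1}$.

\subsection{A System without a Closed Limiting Equation}\label{sec:counter}
Take $n=2$, $\gamma=I$, $\sigma=(1,0)^T$, let $\psi,V,F$ vanish, and put
\[
K=1+\tfrac12z_1^2+(z_2^2-1)^2+(1+\sin q^1)\varphi(z_2).
\]
Here $0\le\varphi\in C_c^\infty$ equals $1$ near $1$ and $0$ near $-1$. Assumptions \ref{A1} and \ref{A2} hold. If $z_2$ starts at $\pm1$, it stays there, and $(q^1,p_1)$ is a Newtonian particle. The limit is $dq^1=-\cos q^1dt+dW$ for one choice of sign and $dq^1=dW$ for the other. So Assumption \ref{A3} cannot simply be deleted.

\section{Kinetic Energy and Momentum Bounds}\label{sec:K}

\begin{assumption}\label{A1}
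$K$ is non-negative and $C^2$ in $(y,z)$. There are $r\ge1$ and $c,C_0>0$ such that, uniformly in $(\e,y,z)$:
\begin{enumerate}
\item $|\nabla_yK|+|\nabla_zK|+|\nabla_z^2K|\le C_0(1+K)$.
\item $K\ge c|z|^r-C_0$.
\item For each $\delta>0$ there is $M$ such that $|v|\ge c$ and $|\nabla^2_zK|\le\delta|v|^2$ wherever $K\ge M$.
\end{enumerate}
\end{assumption}

Below, $C^1_b$ denotes the bounded $C^1$ functions with bounded first derivatives in all variables, including $t$.

\begin{assumption}\label{A2}\leavevmode
\begin{enumerate}
\item $\gamma$ is symmetric, $\gamma\ge\lambda I$ for some $\lambda>0$, and $\gamma,\nabla_x\gamma\in C^1_b$.
\item $\psi$ is $C^3$, $\partial_t\psi$ is bounded, and $\nabla_q\psi,\nabla_q^2\psi\in C^1_b$.
\item $V$ is $C^2$. The functions $\nabla_qV,F,\sigma$ are continuous, and Lipschitz in $x$ uniformly in $t$. Moreover, $\sigma$ is bounded and $|\nabla_qV|+|F|\le C(1+|q|)$.
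\item The initial data are $\mathcal F_0$-measurable, with $\|q_0\|_p<\infty$ and $\|q_0^\e-q_0\|_p=O(\sqrt\e)$ for all $p$. For some $a>0$, $\sup_\e E[\exp(aK(\e,0,q_0^\e,z_0^\e))]<\infty$.
\end{enumerate}
\end{assumption}

The symmetric part of $\tg$ is $\gamma_0$, so $\tg^{-1}$ and $\Lambda$ belong to $C^1_b$. By Assumption \ref{A1}.1, $\log(1+K)$ is Lipschitz in $(y,z)$. At a minimizer of $K(\e,y,\cdot)$, both $K$ and $|z|$ are uniformly bounded, by Assumptions \ref{A1}.3 and \ref{A1}.2. Hence $K$ is bounded on bounded sets of $z$, uniformly in $(\e,y)$.

Call a function $\phi(\e,y,z)$ \emph{tame} if for every $a>0$ there is $C_a$ with $|\phi|\le C_ae^{aK}$. Sums and products of tame functions are tame, and so are $z$, $v$ and $\nabla_qK$. The supremum of a tame function over unit balls in $(y,z)$ is also tame.

When It\^o's formula is applied to $K$, the two terms containing $v\cdot\nabla_qK$ cancel:
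\begin{align}\label{dK}
dK=\Big[\partial_tK+\frac1\e\Big(-v\cdot\gamma v+\frac12\Sigma_{ij}\partial_{z_i}\partial_{z_j}K\Big)+\frac{v\cdot f}{\sqrt\e}\Big]dt+\frac{v\cdot\sigma\,dW}{\sqrt\e}.
\end{align}
By Assumption \ref{A1}.3 we can fix $M$ such that
\begin{align}\label{M}
|v|\ge c\quad\text{and}\quad \tfrac12\Sigma_{ij}\partial_{z_i}\partial_{z_j}K\le\tfrac\lambda4|v|^2\qquad\text{on }\{K\ge M\}.
\end{align}
On $\{K\le M\}$, both $v$ and $\nabla_z^2K$ are bounded.

Let $f_\e$ be the projection of $f$ onto the ball of radius $\e^{-1/4}$. The \emph{cutoff system} is \req{z_eq} with $f_\e$ in place of $f$. We begin with a crude bound, which will let us remove the cutoff.

\begin{lemma}\label{lem:crude}
Under Assumptions \ref{A1} and \ref{A2}, the original and cutoff systems have unique solutions on $[0,T]$. Both satisfy $\|K+|q^\e|^2\|_p^*=O(1/\e)$ for all $p$.
\end{lemma}
\begin{proof}
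The coefficients are locally Lipschitz, so there is a unique maximal solution. Let $\mathcal E=\e^{-1}+K+|q^\e|^2$. By \req{dK}, \req{M} and Young's inequality, its drift is at most $C\mathcal E-\lambda|v|^2/(2\e)$. Its quadratic variation grows at rate at most $\|\Sigma\|_\infty|v|^2/\e$.

Let $m\geq1$ and $\e(m-1)\|\Sigma\|_\infty\le\lambda$. Since $\mathcal E\ge1/\e$, the drift of $\mathcal E^m$ is at most $Cm\mathcal E^m$. The maximal inequality for the non-negative local supermartingale $e^{-Cmt}\mathcal E_t^m$ gives $P(\sup_t\mathcal E_t\ge u/\e)\le C_mu^{-m}$. This rules out explosion and proves the bound.
\end{proof}

\begin{proposition}\label{prop:exp}
Under Assumptions \ref{A1} and \ref{A2} there is $a_0>0$ such that the cutoff system satisfies
\begin{align}\label{exp}
\sup_{t\le T}E[e^{a_0K}]\le C,\qquad P\Big(\sup_{t\le T}K\ge u\Big)\le C\e^{-1}e^{-a_0u}\quad(u\geq0).
\end{align}
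Consequently, for every $p\geq1$ and every tame $\phi$,
\begin{align}\label{tame}
\|z^\e\|_p^*=O(\ell^{1/r}),\qquad \sup_{t\le T}\|\phi\|_p=O(1),\qquad \|\phi\|_p^*=O(\e^{-1/2}).
\end{align}
\end{proposition}
\begin{proof}
Put $\alpha(t)=a_0e^{C_0(T-t)}$ and $U_t=\exp(\alpha(t)(1+K))$. Choose $a_0$ so small that $\alpha(0)\|\Sigma\|_\infty\le\lambda/2$ and $\sup_\e E[U_0]<\infty$. Since $\alpha'(1+K)+\alpha\partial_tK\le0$, the drift of $U$ is at most
\[
\frac{\alpha U}\e\Big(-\lambda|v|^2+\frac12\Sigma_{ij}\partial_{z_i}\partial_{z_j}K+\e^{1/4}|v|+\frac\lambda4|v|^2\Big).
\]
For small $\e$ the bracket is at most $-\lambda c^2/4$ on $\{K\ge M\}$. On $\{K\le M\}$ the bracket and $U$ are bounded. So the drift is at most $(C'-c'U)/\e$, with $c',C'>0$.

It follows that $e^{c't/\e}(U_t-C'/c')$ and $U_t+C'(T-t)/\e$ are local supermartingales. They are bounded below on $[0,T]$, hence are supermartingales. The first gives the moment bound in \req{exp}, and the maximal inequality for the second gives the tail bound.

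Integrating the tail yields $\|K\|_p^*=O(\ell)$ and $E[\sup_te^{a_0K/2}]=O(\e^{-1/2})$. Now \req{tame} follows from Assumption \ref{A1}.2 and $|\phi|^p\le Ce^{a_0K/2}$.
\end{proof}

\section{Derivation of the Limiting Equation}\label{sec:limit}

\subsection{The Corrected Position}
For the cutoff system, define $X^\e_t=q^\e_t+\sqrt\e\,\tg^{-1}(t,q^\e_t)z^\e_t$. Taylor's formula gives
\[
\gamma-\gamma_0=\sqrt\e\,z_j(\partial_{p_j}\gamma)(y,\psi(y))+O(\e|z|^2).
\]
In the product rule for $X^\e$, the terms $\pm v\,dt/\sqrt\e$ cancel and leave
\begin{align}\label{X}
dX^\e=(\tg^{-1}f_\e+g+\sqrt\e\,\phi)\,dt+\tg^{-1}\sigma\,dW,
\end{align}
where $|\phi|\le C(|z|+|z|^2|v|)$, so that $\phi$ is tame.

We have $|f_\e|\le C(1+|X^\e|+|z^\e|)$. Thus \req{tame}, the Burkholder--Davis--Gundy (BDG) inequality and Gronwall's inequality give $\|X^\e\|_p^*=O(1)$. Hence
\begin{align}\label{q_mom}
\|q^\e\|_p^*=O(1)\quad\text{for all }p.
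\end{align}
In particular, the probability that the cutoff is ever active is $O(\e^N)$ for every $N$. Outside this event the two systems coincide. By Lemma \ref{lem:crude} and H\"older's inequality, their processes $(q^\e,z^\e,X^\e)$ differ by $O(\e^N)$ in $\|\cdot\|_p^*$, for all $N$ and $p$. \emph{It therefore suffices to prove the theorems of Sections \ref{sec:conv} and \ref{sec:exact} for the cutoff system, and we work with it in their proofs.}

\subsection{The Corrector}
\begin{assumption}\label{A3}
One of the following holds.
\begin{itemize}
\item[(E)] $K$ does not depend on $\e$, and its second derivatives in $(y,z)$ are tame (for example, bounded by a polynomial in $K$). The matrix $\Sigma_0$ is Lipschitz in $y$, and $\Sigma_0\ge cI$ for some $c>0$.
\item[(R)] $K=\tilde K(\e,t,z\cdot A(y)z)$, where $\tilde K$ is $C^2$ for each $\e$, $A$ is symmetric, $A\ge cI$ for some $c>0$, and $A,\nabla_qA\in C^1_b$.
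\end{itemize}
\end{assumption}

Call $\chi(\e,y,z)$ a \emph{test function} if $\chi,\nabla_y\chi,\nabla_z\chi,\nabla_z^2\chi$ are tame and continuous in $(y,z)$.

\begin{proposition}\label{prop:corr}
Under Assumptions \ref{A1}--\ref{A3}, the drift $S$ of Section \ref{sec:summary} is well defined, bounded, continuous, and Lipschitz in $q$. There is a test function $\chi$ such that $\e^{-1/2}(L_y\chi+g-S)$ is tame.
\end{proposition}

\begin{proof}[Proof in case (R)]
This is the Lyapunov equation argument of \cite{HMVW,BW}, in dual form. Let $\tilde K'$ be the derivative of $\tilde K$ in its last argument. Then $v=2\tilde K'Az$ and $g^i=2\tilde K'\,z\cdot Q^iz$, where $Q^i$ is the symmetric part of $(Q^{ijl})_{jl}$.

Along $\dot w=-\tg Aw$ we have $\frac d{ds}w\cdot Aw\le-2\lambda|Aw|^2$. So $|e^{-s\tg A}|\le Ce^{-cs}$, uniformly in $y$. The equation $P^i\tg A+A\tg^TP^i=Q^i$ therefore has the unique solution
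\[
P^i=\int_0^\infty e^{-sA\tg^T}Q^ie^{-s\tg A}ds.
\]
This linear equation has $C^1_b$ coefficients and a uniformly bounded solution operator, so $P^i\in C^1_b$. For $\chi^i=z\cdot P^iz$ we get $L_y\chi^i=\operatorname{tr}(\Sigma_0P^i)-g^i$. Finally, $\operatorname{tr}(\Sigma_0P^i)=\operatorname{tr}(Q^iJ)=S^i$, which has the stated regularity.
\end{proof}

\begin{proof}[Proof in case (E)]
Let $Z$ be the diffusion generated by $L_y$, and $P^y_s$ its semigroup.

\emph{Step 1: ergodicity, uniformly in $y$.} For all small $a>0$, the computation in Proposition \ref{prop:exp} gives $L_ye^{aK}\le C_a-c_ae^{aK}$. So $Z$ does not explode, and
\[
P^y_se^{aK}\le e^{-c_as}e^{aK}+C_a/c_a.
\]
Each sublevel set of $K(y,\cdot)$ lies in a ball $B_N$ that does not depend on $y$, and the drift of $Z$ is bounded on $B_{2N}$ uniformly in $y$. The time one transition density of $Z$, killed outside $B_{2N}$, has a positive lower bound on $B_N\times B_N$ that depends only on $n$, $N$, the drift bound and the ellipticity constants \cite{Aronson}.

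We use Harris' theorem in the form of \cite[Theorems 1.2 and 1.3]{HM}. Suppose that a Markov kernel satisfies $PU\le\vartheta U+b$ with $U\geq0$ and $\vartheta<1$. Suppose also that $P(z,\cdot)\ge\alpha\nu$ on $\{U\le u\}$, where $\nu$ is a probability measure, $\alpha>0$ and $u>2b/(1-\vartheta)$. Then $P$ has a unique invariant law, and $P^m$ converges to it geometrically in the supremum norm with weight $1+U$. The constants depend only on $\vartheta,b,\alpha,u$.

Taking $P=P_1^y$ and $U=e^{aK}$, we obtain $\mu_y$ and new constants $c_a,C_a>0$, independent of $y$, such that
\begin{align}\label{erg}
|\phi|\le e^{aK(y,\cdot)}\quad\Longrightarrow\quad|\mu_y(\phi)|\le C_a,\quad |P_s^y\phi-\mu_y(\phi)|\le C_ae^{-c_as}e^{aK(y,\cdot)}.
\end{align}
In particular, $S=\mu_y(g)$ is bounded.

\emph{Step 2: the Poisson equation.} By \req{erg}, the function
\[
\chi_y(z)=\int_0^\infty\big(P^y_sg(z)-P^y_sg(0)\big)ds
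\]
is tame, and $\chi_y(0)=0$. It is continuous in $z$, because $Z$ depends continuously on its starting point and $g(Z_s)$ is locally uniformly integrable. The process $\chi_y(Z_s)+\int_0^s(g-S)(Z_u)du$ is a martingale. Stopping it on leaving a ball identifies $\chi_y$ with the classical solution of a Dirichlet problem there. So $\chi_y\in C^{2,1/2}_{\rm loc}$ and $L_y\chi_y=S-g$.

Let $m=1+\|\tg v\|_{C^1(B_1(z))}$. After $B_{1/m}(z)$ is rescaled to unit size, the drift has $C^1$ norm at most one. The interior Schauder estimate \cite[Theorem 6.2]{GT} then gives
\[
|\nabla\chi_y(z)|+|\nabla^2\chi_y(z)|\le Cm^2\big(\|\chi_y\|_{C^0(B_1(z))}+\|g-S\|_{C^1(B_1(z))}\big).
\]
The right side is tame.

\emph{Step 3: dependence on $y$.} Let $d=|y-y'|\le1$ and $\phi=\chi_{y'}-\chi_y$. Then
\begin{align}\label{diff}
L_y\phi=S(y')-S(y)-G,\qquad G=g(y',\cdot)-g(y,\cdot)+(L_{y'}-L_y)\chi_{y'}.
\end{align}
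By (E) and Step 2, $|G|\le C_ad\,e^{aK(y,\cdot)}$ for every $a>0$. Dynkin's formula applies, since $\phi$ and its first two derivatives are tame:
\[
P^y_s\phi(z)-\phi(z)=s\big(S(y')-S(y)\big)-\int_0^sP^y_uG(z)\,du.
\]
Dividing by $s$ and letting $s\to\infty$ gives $S(y')-S(y)=\mu_y(G)=O(d)$. Subtracting the same identity at $z=0$ and letting $s\to\infty$ gives
\[
\phi(z)=\int_0^\infty\big(P_u^yG(z)-P_u^yG(0)\big)du.
\]
By \req{erg} and \req{diff}, we conclude that for every $a>0$,
\begin{align}\label{lip}
|\chi_{y'}-\chi_y|+|L_y(\chi_{y'}-\chi_y)|\le C_a|y-y'|\,e^{aK(y,\cdot)}.
\end{align}

\emph{Step 4: smoothing.} Extend $\chi_y$ to $t\in\R$ by projecting $t$ onto $[0,T]$. Let $\chi(\e,\cdot,z)$ be its convolution in $y$ with a smooth probability density supported in $B_\e(0)$. Step 2 and \req{lip} show that $\chi$ is a test function and that $\e^{-1}(L_y\chi+g-S)$ is tame.
\end{proof}

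\section{Convergence Proof}\label{sec:conv}

\begin{lemma}\label{lem:avg}
Under Assumptions \ref{A1} and \ref{A2}, every test function satisfies $\|\int_0^\cdot L_y\chi\,ds\|_p^*=O(\sqrt\e)$ for all $p\geq 2$.
\end{lemma}
\begin{proof}
Since $q^\e$ has finite variation, It\^o's formula applies and gives
\[
L_y\chi\,dt=\e\,d\chi-\sqrt\e\,\Xi\,dt-\sqrt\e\,\nabla_z\chi\cdot\sigma\,dW,
\]
where
\begin{align*}
\Xi={}&\sqrt\e\,\partial_t\chi+v\cdot\nabla_q\chi+(f_\e-\nabla_qK)\cdot\nabla_z\chi\\
&+\e^{-1/2}\Big(\tfrac12(\Sigma-\Sigma_0)_{ij}\partial_{z_i}\partial_{z_j}\chi-((\gamma-\gamma_0)v)\cdot\nabla_z\chi\Big).
\end{align*}
Because $|\Sigma-\Sigma_0|+|\gamma-\gamma_0|\le C\sqrt\e|z|$, the function $\Xi/(1+|q|)$ is tame. The claim follows from \req{tame}, \req{q_mom} and the BDG inequality. For the boundary term we use $\e\|\chi\|_p^*=O(\sqrt\e)$.
\end{proof}

\begin{lemma}\label{lem:gronwall}
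Let Assumptions \ref{A1} and \ref{A2} hold. Let $S$ be any bounded continuous function of $y$ that is Lipschitz in $q$, let $q_t$ solve \req{limit}, and put $D^\e_t=\int_0^t(g-S)\,ds$. Then, for $p\ge2$,
\[
\|X^\e-q\|_p^*\le C\big(\sqrt\e+\|D^\e\|_p^*\big).
\]
\end{lemma}
\begin{proof}
The coefficients $\bar b=\tg^{-1}f_0+S$ and $\bar\sigma=\tg^{-1}\sigma_0$ are locally Lipschitz in $q$ and grow at most linearly. So $q_t$ exists, is unique, and has $\|q\|_p^*<\infty$ for all $p$. We have $|f_\e-f|\le\sqrt\e|f|^3$ and $|f-f_0|+|\sigma-\sigma_0|\le C\sqrt\e|z|$. Hence \req{X} reads
\[
X^\e_t=q_0+\int_0^t\bar b(s,q_s^\e)\,ds+\int_0^t\bar\sigma(s,q_s^\e)\,dW_s+D^\e_t+\mathcal R^\e_t,
\]
where $\|\mathcal R^\e\|_p^*=O(\sqrt\e)$ by \req{tame}, \req{q_mom} and BDG. The coefficient $\bar\sigma$ is globally Lipschitz in $q$, and so is $\bar b$ by Assumption \ref{A2}.5, stated below. Since $|q^\e_s-q_s|\le|X_s^\e-q_s|+C\sqrt\e|z^\e_s|$, the finite function $u(t)=E[\sup_{s\le t}|X^\e_s-q_s|^p]$ satisfies
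\[
u(t)\le C\int_0^tu(s)\,ds+C\big(\sqrt\e+\|D^\e\|_p^*\big)^p.
\]
Gronwall's inequality completes the proof.
\end{proof}

\noindent{\bf Assumption \ref{A2}, item 5.} {\it $\tg^{-1}f_0$ is Lipschitz in $q$, uniformly in $t$.}

\smallskip
This item is part of Assumption \ref{A2} in Lemma \ref{lem:gronwall} and in all our theorems and examples. It follows from items 1--3 if $f_0$ is bounded, as in \cite{BW}, or if $\tg$ does not depend on $q$.

\begin{theorem}\label{thm:conv}
Let Assumptions \ref{A1}--\ref{A3} hold. Let $(q^\e,p^\e)$ solve \req{SDE} and let $q$ solve \req{limit}. Then for every $p\ge1$,
\begin{align}\label{corrected}
\big\|q^\e+\tg^{-1}(\cdot,q^\e)\big(p^\e-\psi(\cdot,q^\e)\big)-q\big\|_p^*=O(\sqrt\e),
\end{align}
and
\begin{align}\label{rates}
\sup_{t\le T}\|q^\e_t-q_t\|_p=O(\sqrt\e),\qquad \|q^\e-q\|_p^*=O\big(\e^{1/2}\log^{1/r}(1/\e)\big).
\end{align}
\end{theorem}
\begin{proof}
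We may take $p\geq2$. Proposition \ref{prop:corr}, Lemma \ref{lem:avg} and \req{tame} give $\|D^\e\|_p^*=O(\sqrt\e)$. Lemma \ref{lem:gronwall} then gives \req{corrected}. Since $|X^\e-q^\e|\le C\sqrt\e|z^\e|$, \req{rates} follows from \req{tame}.
\end{proof}

We next drop Assumption \ref{A3}, using occupation measures as in Kurtz \cite{Kurtz}. Call a probability measure $\mu$ \emph{stationary at $y$} if $\int K(y,z)^3\mu(dz)<\infty$ and $\int L_y\phi\,d\mu=0$ for all $\phi\in C_c^\infty(\R^n)$.

\begin{theorem}\label{thm:degenerate}
Let Assumptions \ref{A1} and \ref{A2} hold, with $K$ independent of $\e$. Suppose there is a bounded continuous $S$, Lipschitz in $q$, such that $\int g(y,z)\mu(dz)=S(y)$ whenever $\mu$ is stationary at $y$. Then $\|q^\e-q\|_p^*\to0$ for all $p$, where $q$ solves \req{limit}.
\end{theorem}
\begin{proof}
The variables $\sup_t|D_t^\e|$ are bounded in every $L^p$. By Lemma \ref{lem:gronwall} and \req{tame}, it suffices to show that they tend to zero in probability. Suppose instead that $P(\sup_t|D_t^\e|>\delta)\ge2\delta$ along a sequence. Choose $N$ so that $\sup_t|q^\e_t|+\int_0^TK^3ds\le N$ with probability at least $1-\delta$.

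Take products $\chi=\phi_1(y)\phi_2(z)$, with factors from countable $C^2$-dense families of smooth, compactly supported functions. By Lemma \ref{lem:avg}, along a subsequence, $\sup_t|\int_0^tL_y\chi\,ds|\to0$ a.s.\ for all these $\chi$. With probability at least $\delta$, both events of the first paragraph occur infinitely often. Fix an outcome with all these properties, and times $t_\e$ with $|D^\e_{t_\e}|>\delta$.

Along a further subsequence, the occupation measures of $(s,q^\e_s,z^\e_s)$, $s\le t_\e$, converge weakly to a finite measure $\nu(dy)\mu^y(dz)$. This measure integrates $K^3$ and annihilates each $L_y\chi$. Hence $\mu^y$ is stationary at $y$ for $\nu$-almost every $y$. The bound $|g|\le C(1+K)^2$ gives uniform integrability, so $D^\e_{t_\e}\to\iint(g-S)\,d\mu^yd\nu=0$. This is a contradiction.
\end{proof}

\section{Exact Size of the Uniform Error}\label{sec:exact}

\begin{assumption}\label{A4}
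There is a function $K_\infty(y,z)$, positively homogeneous of degree $r$ in $z$ and $C^2$ in $z\ne0$, whose $z$-gradient $\nabla K_\infty$ is jointly continuous for $z\neq0$, such that
\[
|z|^{1-r}\,|\nabla_zK(\e,y,z)-\nabla K_\infty(y,z)|\to0\qquad\text{as }(\e,1/|z|)\to(0,0),
\]
locally uniformly in $y$. In case (R) we also require $r\ge2$.
\end{assumption}

Integration along rays shows that $R^{-r}K(\e,y,Rw)\to K_\infty(y,w)$ as $\e\to0$ and $R\to\infty$. So $K_\infty\ge c|w|^r$, and in case (R) it is a multiple of $(w\cdot Aw)^{r/2}$. We also have $|v|\le C(1+|z|)^{r-1}$ for small $\e$, locally uniformly in $y$.

Set $R=\ell^{1/r}$ and $\tau=\e R^{2-r}$. Then $\Delta_\e=\sqrt\e R=\sqrt{\tau\ell}$ and $\tau=\e^{1+o(1)}$. For $t\in[0,T]$ and $s\le0$, define
\[
w^{\e,t}(s)=\frac{z^\e_{(t+\tau s)^+}}{R},\qquad \xi^{\e,t}(s)=\frac{W_{(t+\tau s)^+}-W_t}{\Delta_\e}.
\]
The \emph{cost} of a control $h$ is $\frac12\int|h|^2$. Let $|\cdot|_m$ be the supremum norm on $[-m,0]$. Let $\mathcal K_m$ be the compact set of functions $s\mapsto-\int_s^0h$ on $[-m,0]$ for which $h$ has cost at most one. Parts (a) and (b) of the next lemma are a version of the functional L\'evy modulus \cite{Mueller}.

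\begin{lemma}\label{lem:windows}
Under Assumptions \ref{A1}--\ref{A3}, for each $m\in\mathbb N$ the following quantities tend to zero in probability:
\begin{itemize}
\item[(a)] $\sup_{t\le T}\inf_{\phi\in\mathcal K_m}|\xi^{\e,t}-\phi|_m$;
\item[(b)] $\inf_{t\in I}|\xi^{\e,t}-\phi|_m$, for each $\phi\in\mathcal K_m$ and each interval $I\subset[0,T]$ of positive length;
\item[(c)] $\displaystyle\sup_{t\le T}\sup_{-m\le s\le0}\Big|\Delta_\e^{-1}\int_{(t+\tau s)^+}^t\sigma(u,x_u^\e)\,dW_u+\sigma_0(t,q_t)\xi^{\e,t}(s)\Big|$.
\end{itemize}
\end{lemma}
\begin{proof}
For $t\ge m\tau$, the restriction of $\xi^{\e,t}$ to $[-m,0]$ is $\ell^{-1/2}$ times a Brownian motion run backward. By Schilder's theorem \cite[Theorem 5.2.3]{DZ}, it obeys a large deviation principle with speed $\ell$ and good rate function $\frac12\int|\dot\phi|^2$. Fix $\delta>0$ and let $I_j=[j\tau,(j+m+1)\tau]$, $0\le j\le T/\tau$. Every window $[(t-m\tau)^+,t]$ lies in some $I_j$.

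(a) On the closed set of functions at distance at least $\delta$ from $\mathcal K_{m+1}$, the infimum of the rate exceeds one. So the rescaled path on $I_j$ lies in this set with probability at most $\e^{1+c}$. A union bound over the $\e^{-1+o(1)}$ values of $j$ shows that, with probability tending to one, none does. Restriction, recentering and extension by a constant do not increase the cost. The quantity in (a) is then at most $2\delta$.

(b) The open $\delta$-ball about $\phi$ contains a function of rate less than one, so it has probability at least $\e^{1-c}$. The interval $I$ contains $\e^{-1+o(1)}$ disjoint windows. They are independent, so with probability tending to one the ball is hit.

(c) By Theorem \ref{thm:conv}, \req{tame} and the continuity of $t\mapsto\sigma_0(t,q_t)$,
\[
\eta_\e\equiv\max_j\sup_{u\in I_j\cap[0,T]}|\sigma(u,x_u^\e)-\sigma_0(j\tau,q_{j\tau})|\to0\quad\text{in probability}.
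\]
Let $N^j$ be the stochastic integral of this difference on $I_j\cap[0,T]$, started at $j\tau$. The exponential martingale inequality gives
\[
P\big(\sup|N^j|\ge\delta\Delta_\e,\ \eta_\e\le\eta\big)\le2n\exp\Big(-\frac{\delta^2\ell}{2n(m+1)\eta^2}\Big).
\]
For small fixed $\eta$ this is at most $2n\e^2$. Hence $\max_j\sup|N^j|/\Delta_\e\to0$ in probability. Finally, $\sigma_0(j\tau,q_{j\tau})$ may be replaced by $\sigma_0(t,q_t)$, because $\sup_t|\xi^{\e,t}|_m$ is bounded in probability by (a).
\end{proof}

We now describe the possible limits of $w^{\e,t}$. Fix $y$, put $\beta(w)=\tg(y)\nabla K_\infty(y,w)$, and fix any $C_1$ with $|\beta(w)|\le C_1|w|^{r-1}$ for $w\neq0$. A \emph{path at $y$ with control $h\in L^2((-\infty,0])$} is a bounded, locally absolutely continuous function $w:(-\infty,0]\to\R^n$ such that
\[
\dot w=-b+\sigma_0(y)h\quad\text{a.e.}
\]
Here $b=\beta(w)$ on $\{w\ne0\}$. On $\{w=0\}$ we require $b=0$ if $r>1$, and $|b|\le C_1$ if $r=1$. The following lemma is proved in Appendix \ref{app:control}.

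\begin{lemma}\label{lem:control}
Under Assumptions \ref{A1}--\ref{A4}:
\begin{itemize}
\item[(a)] Every path at $y$ whose control has cost at most one satisfies $|\tg^{-1}w(0)|\le\rho(y)$.
\item[(b)] For each $\rho'<\rho(y)$ there is a control of cost at most one such that \emph{every} path at $y$ with this control satisfies $|\tg^{-1}w(0)|>\rho'$.
\item[(c)] $\rho$ is bounded, and $\rho(y)=0$ if and only if $\sigma_0(y)=0$.
\end{itemize}
\end{lemma}

\begin{theorem}\label{thm:exact}
Let Assumptions \ref{A1}--\ref{A4} hold, and let $\rho_*=\sup_{t\le T}\rho(t,q_t)$. Then
$\Delta_\e^{-1}\sup_{t\le T}|q^\e_t-q_t|\to\rho_*$ in $L^p$ for every $p<\infty$. In particular, for every $p>0$,
\[
E\Big[\sup_{t\le T}|q^\e_t-q_t|^p\Big]=\big(E[\rho_*^p]+o(1)\big)\,\e^{p/2}\log^{p/r}(1/\e).
\]
\end{theorem}
\begin{proof}
By \req{rates}, the normalized errors are bounded in every $L^p$. By \req{corrected}, it is therefore enough to show that
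\[
Y_\e\equiv\sup_{t\le T}|\tg^{-1}(t,q_t^\e)\,w^{\e,t}(0)|\to\rho_*\quad\text{in probability}.
\]
Any sequence $\e\to0$ has a subsequence along which the following hold almost surely:
\begin{itemize}
\item $q^\e\to q$ uniformly, and $z_0^\e/R\to0$;
\item $\sup_tK\le2\ell/a_0$ eventually (by \req{exp}), so that $\sup_t|z^\e_t|/R$ is bounded;
\item the quantities in Lemma \ref{lem:windows} tend to zero for all $m$, $I$ and $\phi$.
\end{itemize}
For the last item it suffices to treat rational intervals and a countable dense set of $\phi$. Fix an outcome with these properties. We show that $Y_\e\to\rho_*$ along the subsequence, which also proves that $\rho_*$ is measurable.

\emph{Limits of windows.} Suppose that $t_\e\to t_*$ and that $\xi^{\e,t_\e}\to-\int_\cdot^0h$ locally uniformly, where $h$ has cost at most one. Put $y=(t_*,q_{t_*})$ and $w^\e=w^{\e,t_\e}$. We claim that a subsequence of $w^\e$ converges locally uniformly to a path at $y$ with control $h$.

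Let $b^\e(s)$ be the value of $R^{1-r}(\tg+\gamma-\gamma_0)v$ at time $t_\e+\tau s$, or zero if this time is negative. By \req{z_eq} and Lemma \ref{lem:windows}(c), locally uniformly in $s$,
\begin{align}\label{window}
w^\e(s)=w^\e(0)+\int_s^0b^\e(u)\,du+\sigma_0(y)\xi^{\e,t_\e}(s)+o(1).
\end{align}
The term $f_\e-\nabla_qK$ contributes $O(\sqrt\e R^{1-r}(\e^{-1/4}+\ell))$ and is included in the $o(1)$.

We have $|b^\e|\le C_1(R^{-1}+|w^\e|)^{r-1}$, where $C_1$ depends only on the fixed outcome. This is the constant we use in the definition of a path. Along a subsequence, $w^\e(0)$ converges and $b^\e\to b$ weakly-$*$ in $L^\infty$. By \req{window}, $w^\e$ converges locally uniformly to a bounded $w$ with $\dot w=-b+\sigma_0(y)h$.

If $w(s)\ne0$, then $t_\e+\tau s>0$ eventually, since $z_0^\e/R\to0$. Assumption \ref{A4} then gives $b^\e(s)\to\beta(w(s))$. On $\{w=0\}$, the bound on $b^\e$ gives the required condition on $b$. This proves the claim.

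\emph{Upper bound.} Pass to a subsequence realizing $\limsup Y_\e$, and let $t_\e$ attain the supremum in $Y_\e$. By Lemma \ref{lem:windows}(a), the compactness of $\mathcal K_m$ and a diagonal argument, the hypotheses of the claim hold along a further subsequence. Lemma \ref{lem:control}(a) gives $\limsup Y_\e\le\rho(t_*,q_{t_*})\le\rho_*$.

\emph{Lower bound.} Fix $t_*\in[0,T]$ and $\rho'<\rho(t_*,q_{t_*})$, and take $h$ from Lemma \ref{lem:control}(b). By Lemma \ref{lem:windows}(b) and a diagonal argument, there are $t_\e\to t_*$ with $\xi^{\e,t_\e}\to-\int_\cdot^0h$ locally uniformly. Apply the claim along a subsequence realizing $\liminf Y_\e$. It gives $\liminf Y_\e\ge\rho'$. Since $t_*$ and $\rho'$ were arbitrary, $\liminf Y_\e\ge\rho_*$.
\end{proof}

\section{Extension to Unbounded Coefficients}\label{sec:local}
Theorem 6.1 of \cite{BW} gives convergence in probability, without a rate, for a class of unbounded forces. Both the rate and the constant survive such an extension.

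\begin{theorem}\label{thm:local}
Suppose that the conditions on the coefficients in Assumptions \ref{A1}--\ref{A3} hold on $\{|q|\le N\}$ for each $N$. The constants may depend on $N$, but $r$ and the choice of (E) or (R) may not. Suppose that $q_0,q_0^\e,z_0^\e$ are bounded by a constant, that $\|q_0^\e-q_0\|_p=O(\sqrt\e)$ for all $p$, and that the solution of \req{limit} a.s.\ does not explode on $[0,T]$.

Then, as $\e\to0$, the solution of \req{SDE} exists on $[0,T]$ with probability tending to one, and $\Delta_\e^{-1}\sup_{t\le T}|q^\e_t-q_t|$ is bounded in probability. Under Assumption \ref{A4} it converges in probability to $\rho_*$.
\end{theorem}
\begin{proof}
Let $\pi_N\in C_c^\infty(\R^n;\R^n)$ be the identity on $\{|q|\le N+2\}$. Replace $q$ by $\pi_N(q)$ in $K,V,\psi,\gamma,F,\sigma$. The new system satisfies the global assumptions, so Theorem \ref{thm:conv} applies to its solutions $q^{N,\e}$ and $q^N$. Under Assumption \ref{A4}, so does Theorem \ref{thm:exact}.

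All coefficients, as well as $S$ and $\rho$, are unchanged on $\{|q|\le N+1\}$. By pathwise uniqueness, $q^N=q$ on $\Omega_N=\{\sup_t|q_t|\le N\}$. If moreover $\sup_t|q_t^{N,\e}-q_t^N|<1$, then $q^\e$ exists on $[0,T]$ and equals $q^{N,\e}$. The probability of this last condition tends to one as $\e\to0$. So the conclusions hold on $\Omega_N$, and $P(\Omega_N)\to1$ as $N\to\infty$.
\end{proof}

\appendix

\section{Comparison of Assumptions}\label{app:compare}
The hypotheses of \cite[Theorem 5.1]{BW} contain our Assumption \ref{A2}, with bounded forces, and case (R) of Assumption \ref{A3}. Their growth conditions on $K$ are
\[
|\nabla_yK|\le M+CK,\qquad |v|^2\ge cK-M,\qquad |v|+|\nabla_z^2K|\le M_\delta+\delta K,\qquad K\ge c|z|^{2\eta},
\]
for some $\eta>0$ and all $\delta>0$. Assumptions \ref{A1}.1 and \ref{A1}.3 follow at once.

We check Assumption \ref{A1}.2 with $r=\max(2,2\eta)$. Put $\Phi=\sqrt{1+K}$. There are $c_1,M_1>0$ with $|\nabla_z\Phi|\ge2c_1$ on $\{K\ge M_1\}$. Given $z$, let $z'$ minimize $\Phi(z')+c_1|z'-z|$. Then $|\nabla_z\Phi(z')|\le c_1$, so $K(z')<M_1$ and $|z'|\le C$. Hence $\Phi(z)\ge c_1|z-z'|\ge c_1(|z|-C)$, which gives quadratic growth of $K$.

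\section{Proof of the Control Lemma}\label{app:control}
We prove Lemma \ref{lem:control}, suppressing $y$. Euler's identity gives $|\nabla K_\infty(w)|\ge c|w|^{r-1}$. So, wherever a path is nonzero,
\begin{align}\label{energy}
\frac d{ds}K_\infty(w)\le-\lambda|\nabla K_\infty|^2+|\nabla K_\infty||\sigma_0h|\le-c|w|^{2r-2}+C|\sigma_0h|^2.
\end{align}
We will use three facts.
\begin{enumerate}
\item[(i)] Every path has $\liminf_{s\to-\infty}|w(s)|=0$. Otherwise, integrating \req{energy} from $-\infty$ would contradict boundedness.
\item[(ii)] If $h=0$ on $(-\infty,s_0]$, then $w=0$ there. Indeed, $K_\infty(w)$ is non-increasing there, and (i) applies.
\item[(iii)] For $\vartheta>0$, the function $\vartheta w(\vartheta^{r-2}s)$ is a path with control $\vartheta^{r-1}h(\vartheta^{r-2}s)$. The cost is multiplied by $\vartheta^r$.
\end{enumerate}

\noindent{\bf Claim.} {\it Let $w$ be a path of cost less than one with $w(0)\ne0$, and let $\delta>0$. There is a solution $\hat w$ of \req{control}, shifted to end at time $0$ and extended by zero to the past, with $|\hat w(0)-w(0)|\le\delta$. It can be chosen to be the only path with its control.}

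\smallskip
Part (a) follows by applying the Claim to a path scaled as in (iii), and letting $\delta\to0$ and $\vartheta\uparrow1$. Part (b) is trivial if $\rho=0$. Otherwise it follows in the same way, starting from a nearly optimal solution of \req{control}.

\begin{proof}[Proof of the Claim in case (E)]
There is $s_0<0$ such that $w\ne0$ on $[s_0,0]$ and $\zeta=w(s_0)$ is as small as we wish. To find it, use (i) if $w$ has no zero, and otherwise take $s_0$ just after the last zero. We assume $|\zeta|\le1/2$.

By homogeneity, $|\nabla\beta(x)|\le C_2/|x|$ for $0<|x|\le1$. Fix $N>\max(4C_1,2C_2)$. Let $\hat w$ move from $0$ to $\zeta$ along a straight line at speed $N$, and then follow $w$. On the segment, use the control $\sigma_0^T\Sigma_0^{-1}(\dot{\hat w}+\beta(\hat w))$. Its cost is at most $C(N+C_1)^2|\zeta|/N$, so the total cost is below one when $\zeta$ is small.

Let $\tilde w$ be another path with the same control. By (ii), it vanishes until the segment begins. Measure time $s$ from that moment, and let $e=\tilde w-\hat w$. On the segment, as long as $|\tilde w|\le1$, we have
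\[
|e(s)|\le2C_1s\le Ns/2=|\hat w(s)|/2.
\]
This implies $|\tilde w|\le3/4$, so the estimate holds on the whole segment. The line from $\hat w(s)$ to $\tilde w(s)$ thus lies in $\{Ns/2\le|x|\le1\}$, and $|\dot e(s)|\le2C_2|e(s)|/(Ns)$. The finite number $D=\sup_s|e(s)|/s$ therefore satisfies $D\le2C_2D/N$, so $D=0$.

After the segment, $\hat w$ avoids the origin. Since $\beta$ is locally Lipschitz away from the origin, $\tilde w=\hat w$ throughout.
\end{proof}

\begin{proof}[Proof of the Claim in case (R)]
Write $|x|_A^2=x\cdot Ax$. Then $\beta(x)=\kappa|x|_A^{r-2}\tg Ax$ for some $\kappa>0$. This field is locally Lipschitz because $r\ge2$, so the uniqueness assertion follows from (ii).

Let $\mathcal C$ be the smallest $\tg A$-invariant subspace that contains the range of $\sigma_0$. For $s'<s$, variation of constants gives
\[
w(s)-\exp\Big(-\tg A\int_{s'}^s\kappa|w|_A^{r-2}du\Big)w(s')\in\mathcal C.
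\]
The exponential is bounded, so (i) implies $w(s)\in\mathcal C$ for all $s$. By (i) again, choose $s_0$ with $\zeta=w(s_0)$ small.

Kalman's controllability theorem \cite[Chapter 3]{Sontag} says that $\mathcal C$ is the set of points that $x'=-\tg Ax+\sigma_0\tilde h$ can reach from $0$ in unit time. By linearity, a control with $\|\tilde h\|_{L^2}\le C|\zeta|$ steers $x$ from $0$ to $\zeta$. For $0<\eta<1$, let $m(x)=\kappa\max(|x|_A,\eta)^{r-2}$ and solve
\[
x_\eta'=-\beta(x_\eta)/m(x_\eta)+\sigma_0\tilde h,\qquad x_\eta(0)=0,\qquad 0\le u\le1.
\]
Since $|\beta(x)/m(x)-\tg Ax|\le C\eta$, we have $|x_\eta-x|\le C\eta$.

The time change $ds=du/m(x_\eta(u))$ has finite duration. It turns $x_\eta$ into a solution of the equation in (\ref{control}), with control $m(x_\eta)\tilde h$. The cost is
\[
\frac12\int_0^1m(x_\eta)|\tilde h|^2du\le C|\zeta|^2.
\]
Now continue with the original control on $[s_0,0]$. For small $\zeta$, the total cost is below one. As $\eta\to0$, the endpoint tends to $w(0)$, by continuous dependence on initial data.
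\end{proof}

It remains to prove (c). Integrating \req{energy} from the last zero shows that solutions of \req{control} satisfy $c|w|^r\le K_\infty(w)\le C|\sigma_0|^2$, uniformly in $y$. So $\rho$ is bounded and vanishes where $\sigma_0=0$. If $\sigma_0\ne0$, some nonzero point is reachable at cost at most one. In case (E) use a short straight segment, and in case (R) a small constant control with $\sigma_0h\ne0$. Hence $\rho>0$.\qed

\end{document}
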